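\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}

\def\XX{\langle X,X\rangle}
\def\XXhat{\widehat{\langle X,X\rangle}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\X{{\mathcal X}}
\def\Ln{{\mathcal L}_n}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Estimating Stochastic Volatility under Strongly Mixing Noise:\\
The Minimax Rate and a Nonlinear Multi-Scale Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integrated volatility can be estimated from $n$ noisy prices at the rate $n^{-1/4}$ if the noise is independent, or if its dependence dies out quickly. We determine how much dependence can be tolerated. Let the noise be stationary, possibly correlated with the returns, with strong mixing coefficients of order $k^{-v}$. We show that the minimax mean absolute error is of exact order $n^{-1/4}$ when $v>1/2$, and of order $n^{-v/(2v+1)}$, up to logarithmic factors, when $v\le 1/2$. The optimal rate $n^{-1/4}$ thus survives non-summable autocorrelations and infinite means. No quadratic estimator, such as the multi-scale, kernel or pre-averaging estimator, attains the minimax rate when $v<3/2$, even for bounded noise. Our estimator averages robustly over an increasing sequence of scales, and it can be tuned from the data. For $v>1/2$ and noise independent of the price, it satisfies a feasible central limit theorem with no moment condition on the noise.

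\medskip
{\it Some key words and phrases}: dependent noise, endogenous noise, heavy tails, It\^o process, long memory, microstructure noise, minimax rate, realized volatility, strong mixing
\end{abstract}

\section{Introduction}

The subject of this paper is the price that must be paid, in volatility estimation, for serial dependence in the observation noise.

Suppose that a log price is recorded at the times $t_i=i/n$, $i=0,\dots,n$, as
\begin{equation}\label{eq:model}
Y_i=X_{t_i}+\epsilon_i,\qquad dX_t=\mu_t\,dt+\sigma_t\,dB_t .
\end{equation}
Here $X$ is the latent log price, $B$ is a Brownian motion, and $\epsilon_i$ is microstructure noise. The target is the integrated volatility
\[
\XX=\int_0^1\sigma_t^2\,dt .
\]
For i.i.d.\ noise, \citet{zhang06} constructed the Multi-Scale Realized Volatility (MSRV), which has error of order $n^{-1/4}$. Realized kernels \citep{bnhls08} and pre-averaging \citep{jlmpv09} have the same rate. For Gaussian noise the rate is optimal \citep{gj01}, and the optimal constant is known \citep{reiss11}. \citet{zhang06} ends with the remark that the rate persists under sufficient mixing, and leaves the conditions open. The question matters in practice, since \citet{jlz17} find noise autocorrelations that decay slowly.

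Two lines of work bear on it. In the first, the estimator remains quadratic in the returns, or nearly so, and the autocovariances of the noise are cancelled or estimated. \citet{amz11} treat exponentially mixing noise. \citet{jlz19} treat polynomially $\rho$-mixing noise. \citet{llv20} allow strong mixing coefficients of order $k^{-v}$; their central limit theorem (Theorem 4.2 of the preprint) assumes $v>4$ and moments of all orders. See also \citet{varneskov17}, \citet{daxiu21} and \citet{lilinton21}. These papers accommodate features that we do not, such as noise of time-varying scale. As far as we know, however, all of them require summable autocovariances, and none shows what is lost when the dependence is stronger.

In the second line of work, local means are replaced by robust estimators of location \citep{mz16,dvhs26}. The purpose there is protection against outliers, jumps and heavy tails.

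We show that robustness is also what is needed against dependence, provided that it is applied at every scale. Let $R_n(v)$ be the minimax mean absolute error for $\XX$ when the noise has strong mixing coefficients of order $k^{-v}$. Our main result is that
\begin{equation}\label{eq:main}
R_n(v)\asymp n^{-1/4}\quad\mbox{if } v>\tfrac12,
\qquad
R_n(v)=n^{-v/(2v+1)}(\log n)^{O(1)}\quad\mbox{if } 0<v\le\tfrac12 .
\end{equation}
The threshold is therefore $v=1/2$, well inside the range $v\le1$ in which even bounded noise can have non-summable autocovariances. Quadratic estimators cannot do better than $n^{-v/(2v+3)}$, so they need $v\ge 3/2$ to reach $n^{-1/4}$. The upper bounds in (\ref{eq:main}) allow the noise to be endogenous. The lower bounds use only noise that is independent of $X$.

Several ingredients have precedents. Iterated robust averages appear in the remedian of \citet{rb90} and in the pyramids of \citet{dy00}. Our blocks have the Cantor-like shape used by \citet{mpr09} to prove Bernstein inequalities under mixing, and we use the quantile coupling of \citet[Chapter 5]{rio17}. Medians of means under strong mixing are studied by \citet{lt26}. The last stage of our estimator is the flat-top cubic kernel, which is the kernel form of the MSRV \citep{bnhls08}.

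Section \ref{sec:mot} explains why linear averaging fails, and Section \ref{sec:class} defines the estimators. Section \ref{sec:noise} analyzes their action on the noise alone, and Section \ref{sec:inter} bounds the interaction between noise and price. The main theorems are in Section \ref{sec:overall}. All proofs are in Section \ref{sec:proofs}.

Fix $A\ge2$ and $v>0$. For $\sigma$-fields $\mathcal A$ and $\mathcal B$, let $\alpha(\mathcal A,\mathcal B)$ be the supremum of $|P(E\cap E')-P(E)P(E')|$ over $E\in\mathcal A$ and $E'\in\mathcal B$. We work under the following assumptions.

\begin{assumption}\label{ass:X}
(The latent process.) $B$ is a Brownian motion for a filtration $(\F_t)$, and $X_0$ is $\F_0$-measurable. The processes $\mu$ and $\sigma$ are progressively measurable, with $|\mu_t|\le A$ and $|\sigma_t|\le A$.
\end{assumption}

\begin{assumption}\label{ass:noise}
(The noise.) $(\epsilon_0,\dots,\epsilon_n)$ is distributed as a segment of a strictly stationary sequence, $\epsilon_i$ is $\F_{t_i}$-measurable, and
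\[
\alpha\big(\F_{t_i},\sigma(\epsilon_l: i+k\le l\le n)\big)\le Ak^{-v}\qquad\mbox{for all } i\ge0,\ k\ge1 .
\]
\end{assumption}

If the noise is independent of the price, Assumption \ref{ass:noise} is ordinary strong mixing. It also covers $\epsilon_i=f(\chi_i,n^{1/2}(B_{t_i}-B_{t_{i-1}}))$, where $f$ is arbitrary and $\chi$ is a stationary mixing sequence independent of the price. The noise need not have a mean.

Let $\mathcal P_n(v,A)$ be the class of all models which satisfy Assumptions \ref{ass:X}--\ref{ass:noise} and $E\log(1+|\epsilon_0|)\le A$. The last condition serves only to make the noise uniformly tight. The minimax risk in (\ref{eq:main}) is
\[
R_n(v)=\inf_{\hat\vartheta}\ \sup_{\mathcal P_n(v,A)}E|\hat\vartheta-\XX| ,
\]
where $\hat\vartheta$ ranges over all estimators based on $Y_0,\dots,Y_n$. The next assumption is needed only for the central limit theorem.

\begin{assumption}\label{ass:clt}
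(Exogenous noise.) $X,B,\mu,\sigma$ are adapted to a filtration $(\X_t)$, and none of these depends on $n$. The process $\sigma$ is continuous, with $\sigma_t\ge1/A$. The noise is a fixed sequence independent of $\X=\X_1$, and $\F_t=\X_t\vee\sigma(\epsilon_i:t_i\le t)$.
\end{assumption}

\section{Motivation: The Limits of Linear Averaging}\label{sec:mot}

We begin with a heuristic. An estimator that works with windows of $k\ge n^{1/2}$ observations has sampling error $(k/n)^{1/2}$. Under Assumption \ref{ass:noise}, the noise may spend a fraction $k^{-v}$ of the time in excursions of length $k$ and height one. A window that meets such an excursion contributes a term of order one to a sum of squares, in place of a term of order $k/n$. The bias is then $nk^{-1-v}$, and the best compromise is $n^{-v/(2v+3)}$.

This obstruction is real. Call an estimator {\it quadratic} if it is a polynomial of degree at most two in the returns $Y_i-Y_{i-1}$, with nonrandom coefficients that may depend on $n$, $v$ and $A$. The MSRV, realized kernels and pre-averaging estimators with nonrandom tuning are all quadratic.

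\begin{proposition}\label{prop:quad}
(Quadratic estimators.) Let $0<v<3/2$. There is a constant $C$ such that, for large $n$, every quadratic estimator satisfies
\[
\sup_{\mathcal P_n(v,A)}E|\hat\vartheta-\XX|\ge C^{-1}n^{-v/(2v+3)} .
\]
This remains true if the supremum is restricted to constant volatility and to centered noise that is independent of $X$ and bounded by one.
\end{proposition}

Suppose now that the contribution of each window is capped near $k/n$. The bias drops to $k^{-v}$. Balancing this against $(k/n)^{1/2}$, subject to $k\ge n^{1/2}$, gives the rates in (\ref{eq:main}).

A single cap does not achieve this. When $v<1$, a typical window can contain excursions of many intermediate lengths, which make the average noise in the window much larger than $k^{-1/2}$. Each excursion has to be removed at the scale on which it stands out. The removal must also leave the average of $X$ almost unchanged, since otherwise the volatility itself would be distorted.

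\section{A Class of Estimators}\label{sec:class}

Write $[x]_a=\max(-a,\min(x,a))$, and let $\ave$ denote an arithmetic mean.

{\bf A robust mean.} Let $\psi$ be the odd function with $\psi(x)=x$ on $[0,1]$ and $\psi(x)=1+\tanh(x-1)$ for $x>1$. For $z\in\mathbb R^b$ and $\tau>0$, let $\gamma=\gamma(z)$ be the solution of $\sum_i\tanh((z_i-\gamma)/\tau)=0$, and put
\[
M_\tau(z)=\gamma+\tau\ave_i\psi\big((z_i-\gamma)/\tau\big).
\]
This is a smooth version of a Winsorized mean.

\begin{lemma}\label{lem:M}
The map $M_\tau$ is twice continuously differentiable and has the following properties.
\begin{enumerate}
\item[(i)] Its gradient is a probability vector at every point. Hence $\min_i h_i\le M_\tau(z+h)-M_\tau(z)\le\max_ih_i$.
\item[(ii)] If $\max_iz_i-\min_iz_i\le\tau$, then $M_\tau(z)=\ave_iz_i$.
\item[(iii)] If the fraction $f$ of indices with $|z_i|>\tau/4$ is at most $1/8$, then $|M_\tau(z)-\ave_i[z_i]_{\tau/4}|\le3f\tau$.
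\item[(iv)] $|\frac{d^2}{dt^2}M_\tau(z+th)|\le16\|h\|_\infty^2/\tau$.
\end{enumerate}
\end{lemma}

{\bf The scales.} Let $\ell_0=1$ and, for $j\ge0$,
\begin{equation}\label{eq:scales}
L_j=j+2,\qquad b_j=L_j^4,\qquad g_j=\lceil\ell_j/L_j^2\rceil,\qquad m_j=g_j+\ell_j,\qquad \ell_{j+1}=b_jm_j .
\end{equation}
A {\it $j$-block} is a set of $\ell_j$ consecutive indices in $\{1,\dots,n\}$. We cut a $(j+1)$-block into $b_j$ cells of $m_j$ indices and discard the first $g_j$ indices of each cell. The $b_j$ remaining $j$-blocks are its {\it children}. For a parameter $\kappa\ge1$, set
\[
s_j=\max\big\{\ell_j^{-1/2},(\ell_{j+1}/n)^{1/2}\big\},\qquad \tau_j=\kappa L_j^3s_j .
\]
For a sequence $y$, put $T_{\{i\}}(y)=y_i$. For a $(j+1)$-block $I$ with children $I_1,\dots,I_{b_j}$, put
\[
T_I(y)=M_{\tau_j}\big(T_{I_1}(y),\dots,T_{I_{b_j}}(y)\big).
\]
Property (i) of Lemma \ref{lem:M} passes to $T_I$ by the chain rule. Let $\bar y_I$ be defined by the same recursion with $\ave$ in place of $M_{\tau_j}$. It is the plain mean of $y$ over the indices that are never discarded. We write $\bar X_I$ for this mean when $y_i=X_{t_i}$.

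{\bf The estimators.} Let $J(x)$ be the largest $j$ with $\ell_{j+1}\le x$. Put $J_-=J(n^{1/2})$ and $J_+=J(n)$. Given $J\in[J_-,J_+]$ and a constant $c>0$, let
\[
m=m_J,\qquad \tau=\tau_J,\qquad N=\lfloor n/m\rfloor,\qquad H=\lceil c\,n^{1/2}/m\rceil .
\]
For $k=1,\dots,N$, let $I(k)$ be the $J$-block that ends at the index $km$. Define the cleaned returns
\[
d_k=\big[T_{I(k)}(Y)-T_{I(k-1)}(Y)\big]_\tau,\qquad k=2,\dots,N,
\]
and let $d_k=0$ for all other $k$. Let $K(x)=1-3x^2+2x^3$ on $[0,1]$ and $K(x)=0$ for $x>1$. Put $w_0=1$ and $w_h=w_{-h}=K((h-1)/H)$ for $h\ge1$. Our estimator is
\begin{equation}\label{eq:est}
\XXhat^{(J)}=Q(d),\qquad Q(d)=\sum_{k,l\in\mathbb Z}w_{k-l}\,d_kd_l .
\end{equation}

\section{Asymptotics for the Noise Term}\label{sec:noise}

By stationarity, $T_I(\epsilon)$ has the same law for all $j$-blocks $I$. Let $e_j$ be a random variable with this law. We shall see that once $e_j$ is moderately concentrated at one sufficiently high level, it is strongly concentrated at all later levels. The level $j_*=j_*(A,v)$ below is fixed in the proof of Proposition \ref{prop:noise}.

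\begin{condition}\label{cond:S}
There are $j_0\ge j_*$ and $\theta_{j_0}\in\mathbb R$ such that $E[e_{j_0}-\theta_{j_0}]_{\tau_{j_0}/4}^2\le L_{j_0}^{-5}\tau_{j_0}^2$.
\end{condition}

Lemma \ref{lem:M}(i) gives $|T_I(\epsilon)|\le\max_{i\in I}|\epsilon_i|$, and $\tau_j\ge\kappa\ell_j^{-1/2}$. Hence there is a $\kappa_0=\kappa_0(A,v)$ such that Condition \ref{cond:S} holds throughout $\mathcal P_n(v,A)$, with $j_0=j_*$ and $\theta_{j_0}=0$, whenever $\kappa\ge\kappa_0$.

For $j\le J_-$ we have $\tau_j=\kappa L_j^3\ell_j^{-1/2}$, which does not depend on $n$. When the law of the noise is fixed, we call $\kappa$ {\it admissible} if Condition \ref{cond:S} holds for some $j_0$ with these thresholds. By the same argument, every large $\kappa$ is admissible, whatever the tails of the noise.

From now on, $C$ and $\eta$ are positive constants that depend only on $A,v,\kappa,j_0$ and $c$, and $\Ln$ stands for $C(\log n)^C$. Their values may change from line to line. All statements are for $n$ large enough, depending on the same quantities. In Sections \ref{sec:noise} and \ref{sec:inter} we take $v\le3/4$. This loses nothing, because Assumption \ref{ass:noise} becomes weaker as $v$ decreases.

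\begin{proposition}\label{prop:noise}
(The noise after robust averaging.) Under Assumption \ref{ass:noise} and Condition \ref{cond:S}, there are constants $\theta_j$ such that, for $j_0<j\le J_+$,
\begin{equation}\label{eq:noise}
P\big(|e_j-\theta_j|>\tau_j/8\big)\le CL_j^8\ell_j^{-v},\qquad
V_j:=\Var\big([e_j-\theta_j]_{\tau_j/4}\big)\le Cs_j^2 .
\end{equation}
If the law of the noise is fixed and $\kappa$ is admissible, then $m_{J_-}V_{J_-}$ converges to a limit $\omega^2\in[0,\infty)$ as $n\to\infty$.
\end{proposition}

The number $\omega^2$ takes over the role of the long-run variance of the noise, which may be infinite or undefined. The constants $\theta_j$ need not be known, since they cancel in $d_k$.

\section{Asymptotics of the Interaction Error}\label{sec:inter}

Since $T_I$ is nonlinear, price and noise do not separate exactly. The error is
\[
D_I=T_I(Y)-T_I(\epsilon)-\bar X_I .
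\]
Let $\osc_I=\max_{i\in I}X_{t_i}-\min_{i\in I}X_{t_i}$. Both $T_I(Y)-T_I(\epsilon)$ and $\bar X_I$ lie between this minimum and this maximum, so $|D_I|\le\osc_I$. Much more is true, because $M_{\tau_j}$ acts linearly on most blocks. Put $v_0=\min(v,1/2)$.

\begin{proposition}\label{prop:inter}
(The interaction error.) Suppose Assumptions \ref{ass:X}--\ref{ass:noise} and Condition \ref{cond:S}, and let $I$ be a $J$-block.
\begin{enumerate}
\item[(i)] If $J_-\le J\le J_+$, then $E|D_I|\le\Ln\,\ell_J^{1/2-v_0}n^{-1/2}$.
\item[(ii)] If $v>1/2$ and $J=J_-$, then $D_I=D_I'+D_I''$, where
\[
|D_I'|\le\osc_I,\qquad \|D_I'\|_2\le Cn^{-1/2},\qquad E|D_I''|\le Cn^{-1/2-\eta}.
\]
\item[(iii)] If in addition Assumption \ref{ass:clt} holds and $\mu=0$, then $\|D_I'\|_2\le Cn^{-1/2-\eta}$.
\end{enumerate}
\end{proposition}

The threshold $v=1/2$ appears here a second time. Level $j$ contributes about $\ell_j^{1/2-v}n^{-1/2}$ to $D_I$, and these terms are summable exactly when $v>1/2$.

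\section{Overall Asymptotics and the Minimax Rate}\label{sec:overall}

\begin{theorem}\label{thm:upper}
(Upper bounds.) Suppose Assumptions \ref{ass:X}--\ref{ass:noise} and Condition \ref{cond:S}.
\begin{enumerate}
\item[(i)] For $J_-\le J\le J_+$,
\[
E\big|\XXhat^{(J)}-\XX\big|\le\Ln\big\{\ell_J^{-v_0}+(\ell_J/n)^{1/2}\big\}.
\]
\item[(ii)] If $v>1/2$, then $E|\XXhat^{(J_-)}-\XX|\le Cn^{-1/4}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
(Lower bounds.) Let $0<v\le1/2$. For large $n$, every estimator satisfies
\[
\sup E|\hat\vartheta-\XX|\ge C^{-1}n^{-v/(2v+1)}/\log n ,
\]
where the supremum is over the models in $\mathcal P_n(v,A)$ whose noise is independent of $X$ and whose volatility is continuous and bounded away from zero. Over the smaller class with constant volatility and Gaussian noise, the supremum is at least $C^{-1}n^{-(1+v)/(5+2v)}$.
\end{theorem}

Since $(1+v)/(5+2v)<1/4$ for $v<1/2$, the second statement shows that the threshold is not caused by irregular volatility or by non-Gaussian noise.

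Every class $\mathcal P_n(v,A)$ contains the model with constant volatility and i.i.d.\ standard normal noise. That model is locally asymptotically normal at the rate $n^{-1/4}$ \citep{gj01}, so $R_n(v)\ge C^{-1}n^{-1/4}$. Applying Theorem \ref{thm:upper} with $\kappa=\kappa_0$ and $J=J(n^{1/(2v_0+1)})$, we arrive at (\ref{eq:main}).

\begin{corollary}\label{cor:minimax}
(The minimax rate.) For large $n$,
\begin{align*}
C^{-1}n^{-1/4}&\le R_n(v)\le Cn^{-1/4}&&\mbox{if } v>1/2,\\
C^{-1}n^{-v/(2v+1)}(\log n)^{-1}&\le R_n(v)\le Cn^{-v/(2v+1)}(\log n)^C&&\mbox{if } 0<v\le1/2 .
\end{align*}
\end{corollary}

We turn to confidence intervals. With $J=J_-$, put
\[
\hat\omega^2=\frac{m}{2N}\sum_kd_k^2 .
\]
Divide $\{2,\dots,N\}$ into $\lfloor\log n\rfloor$ runs of consecutive indices whose sizes differ by at most one. Let $Q_a$ be the value of $Q$ when the $d_k$ outside the $a$-th run are set to zero, and put $\hat q=\lfloor\log n\rfloor\sum_aQ_a^2$.

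\begin{theorem}\label{thm:clt}
(Central limit theorem.) Suppose Assumptions \ref{ass:X}--\ref{ass:clt} with $v>1/2$, and let $\kappa$ be admissible. Then
\[
n^{1/4}\big(\XXhat^{(J_-)}-\XX\big)\to\nu Z
\]
stably in law with respect to $\X$, where $Z$ is standard normal and independent of $\X$, and
\begin{equation}\label{eq:nu}
\nu^2=\frac{52}{35}\,c\int_0^1\sigma_t^4\,dt+\frac{48}{5}\,c^{-1}\omega^2\XX+48\,c^{-3}\omega^4 .
\end{equation}
Let $\hat\nu^2$ be obtained from (\ref{eq:nu}) by substituting $\hat q$, $\hat\omega^2$ and $\XXhat^{(J_-)}$ for $\int\sigma^4$, $\omega^2$ and $\XX$. Then $\hat\nu^2\to\nu^2$ in probability, so the studentized error is asymptotically standard normal.
\end{theorem}

Formula (\ref{eq:nu}) is the MSRV variance of \citet{zhang06}, with $\omega^2$ in place of the noise variance and without the term due to end effects.

Finally, both $\kappa$ and $J$ can be chosen from the data. Let $\hat\kappa$ be the smallest positive integer $\kappa$ for which $\hat\omega^2\le\kappa^2L_{J_-}^{1/2}$. It exists because $|d_k|\le\max_iY_i-\min_iY_i$. With this $\kappa$, we follow \citet{lepski90}. Put $\beta_J=e^{(\log\log n)^2}(\ell_J/n)^{1/2}$, and let $\hat J$ be the smallest $J\in[J_-,J_+]$ such that
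\[
\big|\XXhat^{(J)}-\XXhat^{(J')}\big|\le2\beta_{J'}\qquad\mbox{for all } J<J'\le J_+ .
\]
The resulting estimator uses neither $v$ nor $A$.

\begin{theorem}\label{thm:adapt}
(Adaptation.) Suppose that Assumptions \ref{ass:X}--\ref{ass:noise} hold for every $n$, and that the law of the noise is fixed. Let $\kappa^*$ be the smallest admissible integer. Then $P(\hat\kappa=\kappa^*)\to1$, and
\[
\XXhat^{(\hat J)}-\XX=
\begin{cases}
O_p(n^{-1/4})&\mbox{if } v>1/2,\\
O_p\big(n^{-v/(2v+1)}e^{(\log\log n)^2}\big)&\mbox{if } v\le1/2 .
\end{cases}
\]
If $v>1/2$ and Assumption \ref{ass:clt} holds, the conclusions of Theorem \ref{thm:clt} hold for this estimator, with $\omega$ corresponding to $\kappa^*$.
\end{theorem}

\begin{remark}
(Irregular times and jumps.) Theorem \ref{thm:upper} holds on any nonrandom grid with spacings $O(1/n)$, since a piecewise linear time change only enlarges $A$. Theorems \ref{thm:upper} and \ref{thm:clt} also hold if one adds to $Y$ a pure jump process $U$ with $E\sum_t|\Delta U_t|^r\le C$ for some $r<1$. Indeed, by Lemma \ref{lem:M}(i), $d_k$ then changes by at most the smaller of $2\tau$ and the variation of $U$ over two cells. So $Q(d)$ changes by at most $CH\tau^{2-r}\sum_t|\Delta U_t|^r$, which is negligible by (\ref{eq:sizes}) below.
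\end{remark}

\section{Conclusion}

On the scale of polynomial strong mixing, we have found how much mixing is needed for the rate $n^{-1/4}$. The rate is attainable when $v>1/2$ and unattainable when $v<1/2$, where the optimal exponent is $v/(2v+1)$. For $v<3/2$, the optimal rate cannot be reached by a quadratic estimator.

Some questions remain. For $v\le1/2$, our upper and lower bounds differ by a power of $\log n$. We do not claim that the variance (\ref{eq:nu}) is the smallest possible, and the central limit theorem is proved only for exogenous noise. Stationarity is used to cancel the centering $\theta_J$, so noise with a time-varying law is not covered. The block sizes (\ref{eq:scales}) were chosen to keep the proofs short, and they grow too fast for use at realistic sample sizes.

\section{Proofs of Results}\label{sec:proofs}

We first collect some facts. Put $\rho_j=m_j/\ell_j$. From (\ref{eq:scales}),
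\[
\rho_j\le2,\qquad \prod_j\rho_j<\infty,\qquad \log\ell_j\asymp L_j\log L_j\quad(j\ge1).
\]
Hence $P_j:=\prod_{i<j}b_i$ is of order $\ell_j$, and $m_j/P_j$ converges. Also, $e^{-L_j^2/C}$ is eventually smaller than any negative power of $\ell_j$, and $x/\Ln\le\ell_{J(x)}\le x$ for large $x\le n$.

By the exponential inequality for continuous martingales, the oscillation of $X$ over a time interval of length $u\le1$ satisfies
\begin{equation}\label{eq:osc}
P(\osc>x\,u^{1/2})\le Ce^{-x^2/C},\qquad x>0 .
\end{equation}
The same holds for the martingale part of $X$. We shall use the inequality $|\mathrm{Cov}(U,U')|\le4\alpha(\sigma(U),\sigma(U'))\|U\|_\infty\|U'\|_\infty$ and the following standard coupling.

\begin{lemma}\label{lem:couple}
Let $z_1,z_2,\dots$ be identically distributed in $[-\tau/4,\tau/4]$ and adapted to a filtration $(\mathcal H_i)$, with $\alpha(\mathcal H_{i-1},\sigma(z_i))\le a$. Let $U_1,U_2,\dots$ be i.i.d.\ uniform and independent of all other variables. Put $\mathcal H_i'=\mathcal H_i\vee\sigma(U_1,\dots,U_i)$. Then there are $\mathcal H'_i$-measurable variables $z_i^*$, distributed as $z_i$ and independent of $\mathcal H'_{i-1}$, with $E|z_i-z_i^*|\le a\tau$.
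\end{lemma}

\begin{proof}
Let $F$ be the distribution function of $z_i$, and $F_i$ its conditional version given $\mathcal H_{i-1}$. The variable $U_i'=F_i(z_i-)+U_i\{F_i(z_i)-F_i(z_i-)\}$ is uniform and independent of $\mathcal H'_{i-1}$, and $z_i=F_i^{-1}(U_i')$ a.s. Take $z_i^*=F^{-1}(U'_i)$. Then $E|z_i-z_i^*|=\int E|F_i(t)-F(t)|\,dt\le(\tau/2)\cdot2a$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:M}}

The function $\psi$ is $C^2$, with $|\psi|\le2$, $0\le\psi'\le1$ and $|\psi''|\le2$. Put $u_i=(z_i-\gamma)/\tau$. By implicit differentiation, $\partial_i\gamma=\tanh'(u_i)/\sum_l\tanh'(u_l)$. Thus
\[
\partial_iM_\tau=b^{-1}\psi'(u_i)+\big(1-\ave_l\psi'(u_l)\big)\partial_i\gamma .
\]
These numbers are nonnegative and sum to one, which proves (i). Since $\gamma$ lies between $\min_iz_i$ and $\max_iz_i$, (ii) follows.

For (iii), suppose that $\gamma>3\tau/4$. Then $\ave_i\tanh(u_i)\le\frac18-\frac78\tanh\frac12<0$, which is impossible. By symmetry, $|\gamma|\le3\tau/4$. So $\gamma+\tau\psi(u_i)=z_i$ when $|z_i|\le\tau/4$. For the other indices, $|\gamma+\tau\psi(u_i)-[z_i]_{\tau/4}|\le3\tau$.

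For (iv), let dots denote derivatives along $z+th$. Then $|\dot\gamma|\le\|h\|_\infty$, and
\[
\ddot\gamma=\frac{\sum_i\tanh''(u_i)(h_i-\dot\gamma)^2}{\tau\sum_i\tanh'(u_i)},\qquad
\ddot M_\tau=\ddot\gamma\big(1-\ave_i\psi'(u_i)\big)+\tau^{-1}\ave_i\psi''(u_i)(h_i-\dot\gamma)^2 .
\]
Since $|\tanh''|\le2\tanh'$, each of the two terms in $\ddot M_\tau$ is at most $8\|h\|_\infty^2/\tau$ in absolute value. \qed

\subsection{Proof of Proposition \ref{prop:noise}}

In this proof, constants depend only on $A$ and $v$. Once $\theta_j$ has been defined, put
\[
\bar e_j=[e_j-\theta_j]_{\tau_j/4},\qquad q_j=E\bar e_j^2/\tau_j^2,\qquad p_j=P(|e_j-\theta_j|>\tau_j/8).
\]
Note that $p_j\le64q_j$. The definition of $s_j$ gives $s_{j+1}\ge s_j/(\rho_jb_j)^{1/2}$, and hence $\tau_j\le2^{1/2}L_j^2\tau_{j+1}$.

{\it One step.} Suppose that $q_j\le L_j^{-4}$, and drop the index $j$ from $L$, $b$, $\tau$ and $p$. Then $p\le64/b$. Let $I$ be a $(j+1)$-block with children $I_i$, and put $z_i=[T_{I_i}(\epsilon)-\theta_j]_{\tau/4}$. Apply Lemma \ref{lem:couple} with $\mathcal H_i$ equal to $\F_t$ at the end of the $i$-th cell, so that $a=Ag_j^{-v}\le AL^2\ell_j^{-v}$. This gives i.i.d.\ copies $z_i^*$ of $\bar e_j$. Define $\theta_{j+1}=\theta_j+E\bar e_j$ and
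\[
S=\ave_i(z_i^*-Ez_i^*),\qquad \Delta=\ave_i|z_i-z_i^*|,\qquad f^*=\ave_i1\{|z_i^*|>\tau/8\}.
\]
If $|T_{I_i}(\epsilon)-\theta_j|>\tau/4$, then either $|z_i^*|>\tau/8$ or $|z_i-z_i^*|\ge\tau/8$. The fraction $f$ of such children is therefore at most $f^*+8\Delta/\tau$. Let
\[
\mathcal E=\Big\{\max\big(|S|/\tau,\ f^*,\ \Delta/\tau\big)\le(400L^2)^{-1}\Big\}.
\]
On $\mathcal E$ we have $f\le1/8$, and Lemma \ref{lem:M}(iii) yields
\begin{equation}\label{eq:step}
|T_I(\epsilon)-\theta_{j+1}-S|\le3\tau f^*+25\Delta .
\end{equation}
In particular, $|T_I(\epsilon)-\theta_{j+1}|\le29\tau/(400L^2)\le\tau_{j+1}/8$ on $\mathcal E$.

We bound $P(\mathcal E^c)$ in three parts. First, $S$ is a mean of $L^4$ independent centered terms that are bounded by $\tau/2$ and have variance at most $\tau^2L^{-4}$. By Bernstein's inequality, the bound on $S$ fails with probability at most $2e^{-L^2/C}$. Second, $bf^*$ is binomial with mean at most $64$, so the bound on $f^*$ fails with probability at most $Ce^{-L^2/400}$. Third, by Markov's inequality, the bound on $\Delta$ fails with probability at most $400L^2a$. Therefore
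\begin{equation}\label{eq:pnext}
p_{j+1}\le P(\mathcal E^c)\le\pi_j:=CL_j^4\ell_j^{-v}.
\end{equation}

Realize $e_{j+1}$ as $T_I(\epsilon)$. We have $E(f^*)^2\le p^2+p/b\le65p/L^4$ and $E\Delta^2\le\tau^2a$. Using (\ref{eq:step}) on $\mathcal E$, and the bound $|\bar e_{j+1}-S|\le CL^2\tau_{j+1}$ on $\mathcal E^c$, we obtain
\begin{equation}\label{eq:L2}
\|\bar e_{j+1}-S\|_2\le C\tau_{j+1}\big(p_j^{1/2}+L_j^2\pi_j^{1/2}\big),\qquad ES^2=V_j/b_j .
\end{equation}

{\it Induction.} Put $a_j=L_j^3q_j^{1/2}=\|\bar e_j\|_2/(\kappa s_j)$. As long as $q_j\le L_j^{-4}$, (\ref{eq:L2}) gives
\[
a_{j+1}\le\rho_j^{1/2}a_j+CL_{j+1}^3\big(p_j^{1/2}+L_j^2\pi_j^{1/2}\big).
\]
For $j=j_0$ we use $L_{j+1}^3p_j^{1/2}\le Ca_j$, and for $j>j_0$ we use $p_j\le\pi_{j-1}$. The series $\sum_jL_j^5\pi_j^{1/2}$ and the product $\prod_j\rho_j$ converge. Also, $a_{j_0}\le L_{j_0}^{1/2}$ by Condition \ref{cond:S}. Hence
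\[
a_{j+1}\le C_1L_{j_0}^{1/2},\qquad q_{j+1}\le C_1^2L_{j+1}^{-5},
\]
where $C_1$ depends only on $A$ and $v$. Choose $j_*\ge C_1^2$. Then $q_{j+1}\le L_{j+1}^{-4}$, and the induction continues. The bounds (\ref{eq:noise}) now follow from (\ref{eq:pnext}) and $V_j\le a_j^2\kappa^2s_j^2$.

{\it Convergence.} If the law of the noise is fixed, then $\theta_j$ and $V_j$ do not depend on $n$ as long as $j\le J_-$. For $j_0<j<J_-$, (\ref{eq:L2}) implies
\[
\big|(P_{j+1}V_{j+1})^{1/2}-(P_jV_j)^{1/2}\big|\le C\kappa L_{j+1}^3\big(\pi_{j-1}^{1/2}+L_j^2\pi_j^{1/2}\big).
\]
The right side is summable. So $P_jV_j$ converges, and so does $m_jV_j$. \qed

\subsection{Proof of Proposition \ref{prop:inter}}

For a $(j+1)$-block $I'$, put $R_{I'}=D_{I'}-\ave_iD_{I'_i}$, where the $I'_i$ are its children. Since $D$ vanishes on $0$-blocks,
\begin{equation}\label{eq:tele}
D_I=\sum_{j=0}^{J-1}\ave_{I'}R_{I'} ,
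\end{equation}
where the $j$-th mean is over the $(j+1)$-blocks that descend from $I$.

For $j>j_0$, let $\mathcal B_{I'}$ be the event that $|T_{I_i'}(\epsilon)-\theta_j|>\tau_j/4$ for some $i$. For $j\le j_0$, let it be the whole space. By (\ref{eq:noise}), $P(\mathcal B_{I'})\le CL_j^{12}\ell_j^{-v}$. Put $\lambda_j=\frac12L_j^3(\ell_{j+1}/n)^{1/2}$, so that $\lambda_j\le\tau_j/2$.

Suppose that $\mathcal B_{I'}$ does not occur and that $\osc_{I'}\le\lambda_j$. Then both $(T_{I_i'}(\epsilon))_i$ and $(T_{I'_i}(Y))_i$ have range at most $\tau_j$, and $R_{I'}=0$ by Lemma \ref{lem:M}(ii). In all cases $|R_{I'}|\le2\osc_{I'}$. Consequently,
\begin{equation}\label{eq:R}
|R_{I'}|\le2\lambda_j1_{\mathcal B_{I'}}+2\osc_{I'}1\{\osc_{I'}>\lambda_j\}.
\end{equation}
By (\ref{eq:osc}), the last term has $L^2$ norm at most $Cn^{-1/2}\ell_j^{-1}$. Hence
\begin{equation}\label{eq:ER}
E|R_{I'}|\le CL_j^{17}\ell_j^{1/2-v}n^{-1/2}.
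\end{equation}
Summing over $j<J$ proves (i).

For (ii), let $j_1$ be the largest $j$ with $\ell_j\le n^{1/8}$. Let $D_I'$ be the part of (\ref{eq:tele}) with $j<j_1$, and $D''_I$ the rest. Then $D'_I$ is the mean of $D_{I'}$ over the $j_1$-blocks that descend from $I$, so $|D'_I|\le\osc_I$. Since $\ell_{j_1}\ge n^{1/8}/\Ln$ and $v>1/2$, the bound on $D_I''$ follows from (\ref{eq:ER}).

For $j<j_1$, the $j$-th mean in (\ref{eq:tele}) has $n_j\ge C^{-1}\ell_J/\ell_{j_1}$ terms. The covariance between the indicators $1_{\mathcal B_{I'}}$ of the $a$-th and $a'$-th blocks is at most $A|a-a'|^{-v}$ in absolute value. Their mean therefore has standard deviation at most $Cn_j^{-1/4}$. By (\ref{eq:R}),
\[
\|D_I'\|_2\le Cn^{-1/2}\sum_{j<j_1}L_j^{17}\ell_j^{1/2-v}+\Ln n^{-1/2}\ell_{j_1}^{3/4}\ell_J^{-1/4}.
\]
The sum is bounded, and $\ell_{j_1}^{3/4}\ell_J^{-1/4}\le\Ln n^{-1/32}$. This proves (ii).

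For (iii), let $I'$ be a $j_1$-block. By Lemma \ref{lem:M}(i), (iv) and the chain rule,
\[
\Big|\frac{d^2}{dt^2}T_{I'}(y+th)\Big|\le16\|h\|_\infty^2\sum_{j<j_1}\tau_j^{-1}\le C\ell_{j_1}^{1/2}\|h\|_\infty^2 .
\]
Let $i'=\min I'$. Adding a constant to $X$ does not change $D_{I'}$, so Taylor's formula gives
\[
\Big|D_{I'}-\sum_{i\in I'}a_i(\epsilon)(X_{t_i}-X_{t_{i'}})\Big|\le C\ell_{j_1}^{1/2}\osc_{I'}^2 ,
\]
where the coefficients depend on the noise only and $\sum_i|a_i(\epsilon)|\le2$. The right side has $L^2$ norm at most $C\ell_{j_1}^{3/2}/n\le Cn^{-13/16}$.

Given the noise, $X$ is a martingale. So the linear terms of different blocks are orthogonal, and each has $L^2$ norm at most $C(\ell_{j_1}/n)^{1/2}$. Their mean has $L^2$ norm at most $C\ell_{j_1}(n\ell_J)^{-1/2}\le\Ln n^{-5/8}$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pfupper}

We may take $v\le3/4$. Put $V=V_J$ and $W=V+m/n$. For $J_-\le J\le J_+$,
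\begin{equation}\label{eq:sizes}
H\le\Ln,\qquad L_J^6\,m/n\le\tau^2\le\Ln m/n,\qquad W\le\Ln m/n .
\end{equation}
For $J=J_-$ we have more precisely
\begin{equation}\label{eq:sizes2}
H\to\infty,\qquad Hm/n^{1/2}\to c,\qquad W\le C/m .
\end{equation}

{\it An ideal model.} Write $X=X_0+X^a+X^c$, with drift part $X^a$ and martingale part $X^c$, and let $r_k=km/n$. Apply Lemma \ref{lem:couple} to $[T_{I(k)}(\epsilon)-\theta_J]_{\tau/4}$ and the filtration $(\F_{r_k})$. Call the coupled variables $e_k^*$ and the enlarged filtration $(\G_k)$. For $1\le k\le N$, put
\[
x_k=X^c_{r_k}-X^c_{r_{k-1}},\qquad \tilde e_k=e_k^*-Ee_k^*,\qquad u_k=\tilde e_k+\bar X^c_{I(k)}-X^c_{r_k}.
\]
For other $k$, let all three be zero. Both $x_k$ and $u_k$ are martingale differences for $(\G_k)$. Their conditional variances are at most $Cm/n$ and $CW$, respectively. They need not be uncorrelated with each other. The ideal returns are $d_k^\circ=x_k+u_k-u_{k-1}$, $k\in\mathbb Z$.

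Let $w_h'=w_h-w_{h-1}$ and $w_h''=w_{h+1}-2w_h+w_{h-1}$. These vanish for $|h|>H+1$. Since $K'(0)=K'(1)=0$, we have $|w'_h|\le C/H$ and $|w''_h|\le C/H^2$. Summation by parts gives
\begin{equation}\label{eq:Qideal}
Q(d^\circ)=\sum_{k,l}w_{k-l}x_kx_l+2\sum_{k,l}w'_{k-l}x_ku_l-\sum_{k,l}w''_{k-l}u_ku_l .
\end{equation}
Because $w_0=1$ and $w_0'=w_0''=0$, the diagonal terms add up to $\sum_kx_k^2$. This differs from $\XX$ by at most $C(m/n)^{1/2}$ in $L^2$. The off-diagonal terms, grouped by the larger index, form martingales. The bounds on the conditional variances then give
\begin{equation}\label{eq:ideal}
E\big(Q(d^\circ)-\XX\big)^2\le C\Big(\frac{Hm}{n}+\frac{W}{H}+\frac{nW^2}{mH^3}\Big).
\end{equation}
This is at most $\Ln m/n$ in general, and at most $Cn^{-1/2}$ when $J=J_-$.

{\it Comparison with the data.} In case (ii), split $D_{I(k)}=D_k'+D_k''$ as in Proposition \ref{prop:inter}(ii). In case (i), put $D_k'=0$ and $D_k''=D_{I(k)}$. For $2\le k\le N$,
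\[
T_{I(k)}(Y)-T_{I(k-1)}(Y)=d_k^\circ+\delta_k+\xi_k-\xi_{k-1},
\]
where
\[
\delta_k=\bar X^a_{I(k)}-\bar X^a_{I(k-1)}+D_k'-D'_{k-1},\qquad
\xi_k=T_{I(k)}(\epsilon)-\theta_J-e_k^*+D_k'' .
\]
Let $\delta_k=0$ for other $k$.

Let $\Omega_n$ be the event that $X$ and $X^c$ oscillate by at most $\tau/8$ on each interval $[r_{k-2},r_k]$, $2\le k\le N$. By (\ref{eq:osc}) and (\ref{eq:sizes}), $P(\Omega_n^c)\le Cn^{-10}$. Since $|Q(d)|\le CHN\tau^2\le\Ln$, the event $\Omega_n^c$ contributes negligibly to the risk.

On $\Omega_n$ we have $|d_k^\circ+\delta_k|\le\tau$ for all $k$. Hence $|d_k-d_k^\circ-\delta_k|$ is at most $\min(|\xi_k|+|\xi_{k-1}|,2\tau)$ for $2\le k\le N$, at most $\tau$ for $k=1$ and $k=N+1$, and zero otherwise. By (\ref{eq:noise}) and Lemma \ref{lem:couple},
\[
E\min(|\xi_k|,2\tau)\le\Ln\tau\ell_J^{-v}+E|D_k''| .
\]
Therefore
\begin{equation}\label{eq:pert}
E\Big(1_{\Omega_n}\,\tau\sum_k|d_k-d_k^\circ-\delta_k|\Big)\le\Ln\Big(\ell_J^{-v}+(n/m)^{1/2}\max_kE|D_k''|+m/n\Big).
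\end{equation}
On $\Omega_n$ we have $|Q(d)-Q(d^\circ+\delta)|\le CH\tau\sum_k|d_k-d_k^\circ-\delta_k|$, so this difference satisfies the same bound. By Proposition \ref{prop:inter}, the right side of (\ref{eq:pert}) is at most $\Ln(\ell_J^{-v_0}+m/n)$ in case (i), and at most $Cn^{-1/4-\eta}$ in case (ii).

{\it Removing $\delta$.} We have
\[
Q(d^\circ+\delta)-Q(d^\circ)=2\sum_k\delta_kG_k+Q(\delta),\qquad G_k=\sum_l\big(w_{k-l}x_l+w'_{k-l}u_l\big).
\]
By orthogonality of martingale differences,
\[
EG_k^2\le C\Big(\frac{Hm}{n}+\frac WH\Big),\qquad E(G_k-G_{k+1})^2\le C\Big(\frac{m}{nH}+\frac{W}{H^3}\Big).
\]
In case (i), $|\delta_k|\le2Am/n$. So $E|Q(d^\circ+\delta)-Q(d^\circ)|\le\Ln(m/n)^{1/2}$, and (i) is proved.

In case (ii), (\ref{eq:sizes2}) gives $\|G_k\|_2\le Cn^{-1/4}$ and $\|G_k-G_{k+1}\|_2\le Cn^{-1/4}/H$. The drift part of $\delta_k$ contributes at most $Cn^{-1/4}$ to $E|\sum_k\delta_kG_k|$. For the remaining part, summation by parts gives
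\begin{equation}\label{eq:Dprime}
E\Big|\sum_{k=2}^N(D_k'-D_{k-1}')G_k\Big|\le C\Big(\frac NH+1\Big)n^{-1/4}\max_k\|D_k'\|_2\le Cn^{1/4}\max_k\|D_k'\|_2 .
\end{equation}
By Proposition \ref{prop:inter}(ii), this is at most $Cn^{-1/4}$. Finally, $E|Q(\delta)|\le CHN\max_kE\delta_k^2\le\Ln n^{-1/2}$. Together with (\ref{eq:ideal}) and (\ref{eq:pert}), this proves (ii). \qed

\subsection{Proof of Theorem \ref{thm:lower}, first statement}

The idea is to let the noise imitate occasional bursts of volatility, and to hide these among genuine bursts. Put
\[
k=\lceil n^{1/(2v+1)}\rceil,\qquad p=k^{-v}/10,\qquad h=1/\lceil\log n\rceil .
\]
Then $p^2n/k\le1/100$ and $pn/k\to\infty$. A {\it burst at the site} $s\in\mathbb Z$ covers the returns with indices $s+1,\dots,s+k$. Call the site {\it interior} if $0\le s\le n-k$.

{\it Two models.} In both models $X_0=0$ and $\mu=0$. Each interior site carries an independent Poisson number of {\it price bursts}, independently of $B$. If $N_i^X$ price bursts cover the $i$-th return, we set
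\[
\sigma_t^2=1+2\min(hN_i^X,1)\sin^2(\pi nt),\qquad t_{i-1}\le t\le t_i .
\]
This volatility is continuous, takes values in $[1,3]$, and is taken to be $\F_0$-measurable. Given the bursts, the returns of $X$ are independent and normal, with variances $(1+\min(hN_i^X,1))/n$.

Under $P_1$, the mean number of price bursts per site is $(1+p)/k$, and there is no noise.

Under $P_0$, the mean is $1/k$. In addition, and independently of $X$, each site $s\in\mathbb Z$ carries a Poisson number of {\it noise bursts}, with mean $p/k$. A noise burst at $s$ is an independent Gaussian random walk with step variance $h/n$, conditioned to vanish at the indices $s$ and $s+k$, and set to zero outside this range. The noise is the sum of these bridges.

This noise is stationary, and $E\epsilon_0^2\le1$. Consider $(\epsilon_l)_{l\le i}$ and $(\epsilon_l)_{l\ge i+j}$. If $j\ge k$, they are independent. If $j<k$, they become independent once we delete the bursts that affect both, and such a burst exists with probability at most $p$. The mixing coefficient is thus at most $3p\le Aj^{-v}$. So both models belong to $\mathcal P_n(v,A)$.

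Under $P_0$, the probability that a noise burst at a non-interior site affects the data is at most $2p\to0$. We delete such bursts from now on. Then $Y_0=0$ in both models.

{\it The models are close.} Let $\mathcal C$ be the configuration of all bursts at interior sites, without their types. It has the same law under $P_0$ and $P_1$, and we reveal it to the statistician. Given $\mathcal C$, under $P_0$, the bursts are independently of noise type with probability $p/(1+p)$.

Let $N_i$ be the number of bursts in $\mathcal C$ that cover the $i$-th return. It is Poisson with mean at most $2$. So, with probability tending to one,
\begin{equation}\label{eq:good}
\max_ihN_i\le1\qquad\mbox{and}\qquad|\mathcal C|\le2n/k .
\end{equation}
Fix such a $\mathcal C$. Given the types, the vector of observed returns is distributed as a sum $\Phi_0+\sum_{s\in\mathcal C}\Phi_{(s)}$ of independent centered Gaussian vectors, defined as follows. The entries of $\Phi_0$ are independent, with variances $(1-hN_i)/n$. The vector $\Phi_{(s)}$ is supported on the $k$ returns covered by the burst. Its covariance matrix there is
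\[
\frac hn\,2I_k\quad\mbox{for a price burst},\qquad \frac hn\Big(2I_k-\frac1k\mathbf 1\mathbf 1^\top\Big)\quad\mbox{for a noise burst}.
\]
To check this, note that each burst borrows a variance $h/n$ per return from the baseline variance $1/n$.

Reveal all these vectors too. The two laws of $\Phi_{(s)}$ differ only in the coordinate along $\mathbf 1$. After scaling, this coordinate is $N(0,2)$ for a price burst and $N(0,1)$ for a noise burst. The $\chi^2$ divergence of the second law from the first is $2/\sqrt3-1<1$. Averaging over the types, each burst has divergence at most $p^2$. The total divergence is therefore at most
\[
(1+p^2)^{2n/k}-1\le e^{1/50}-1 .
\]
Hence the laws of $(\mathcal C,Y)$ under $P_0$ and $P_1$ are at total variation distance at most $0.1+o(1)$.

{\it The targets are far apart.} Put $\vartheta(\mathcal C)=1+hk|\mathcal C|/n$. On (\ref{eq:good}), $\XX=\vartheta(\mathcal C)$ under $P_1$. Under $P_0$, $\XX$ equals $\vartheta(\mathcal C)$ minus $hk/n$ times the number of noise bursts. This number is Poisson with mean $(1+o(1))pn/k\to\infty$. So $\XX\le\vartheta(\mathcal C)-hp/2$ with $P_0$-probability tending to one.

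For any estimator, the test $1\{\hat\vartheta>\vartheta(\mathcal C)-hp/4\}$ now shows that
\[
P_0\big(|\hat\vartheta-\XX|\ge hp/4\big)+P_1\big(|\hat\vartheta-\XX|\ge hp/4\big)\ge0.9-o(1).
\]
Since $hp\asymp n^{-v/(2v+1)}/\log n$, the first statement follows. \qed

\subsection{Proof of Proposition \ref{prop:quad}, and of the second statement of Theorem \ref{thm:lower}}

Both proofs rest on one calculation. Let $\zeta$ be a centered stationary sequence, independent of $B$, with autocovariances $p\varrho^{|j|}$, where $\varrho=1-1/k$. Put $\delta=2pn/k$. The increments of $B_{t_i}+\zeta_i$ have covariance matrix $n^{-1}\{(1+\delta)I_n-\Xi\}$, where $\Xi_{ii}=0$ and
\begin{equation}\label{eq:Xi}
\Xi_{il}=\frac{\delta}{2k}\varrho^{|i-l|-1}\quad(i\ne l),\qquad\|\Xi\|_F^2\le\frac{\delta^2n}{2k}.
\end{equation}
Here $\|\cdot\|_F$ is the Frobenius norm. Let model $0$ have $\sigma^2=1$ and noise $\zeta$. Let model $1$ have $\sigma^2=1+\delta$ and no noise. In both, $\mu=0$.

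{\it Proposition \ref{prop:quad}.} Take $k=\lceil n^{3/(2v+3)}\rceil$ and $p=k^{-v}$. Then $\delta\asymp n^{-v/(2v+3)}$ and $\|\Xi\|_F^2\le2$.

Let $\zeta$ be the stationary Markov chain that, at each step, stays put with probability $\varrho$ and is otherwise redrawn. The redraw gives $0$ with probability $1-p$, and $\pm1$ with probability $p/2$ each. This chain has the required autocovariances. The expected total variation distance between its $j$-step law and its stationary law is at most $2p\varrho^j\le2k^{-v}e^{-j/k}\le2j^{-v}$. So both models belong to $\mathcal P_n(v,A)$.

Let $\Pi$ be the symmetric matrix of the quadratic part of $\hat\vartheta$. Under model $1$ the returns are i.i.d.\ normal, so $\Var_1(\hat\vartheta)\ge2\|\Pi\|_F^2/n^2$. Hence
\[
|E_1\hat\vartheta-E_0\hat\vartheta|=|\mathrm{tr}(\Pi\Xi)|/n\le\Var_1(\hat\vartheta)^{1/2}\le CE_1|\hat\vartheta-1-\delta| .
\]
The last step uses the equivalence of the $L^1$ and $L^2$ norms for polynomials of degree two in Gaussian variables, with an absolute constant \citep[Chapter 5]{janson97}. The triangle inequality now gives $\delta\le E_0|\hat\vartheta-1|+(1+C)E_1|\hat\vartheta-1-\delta|$, as required.

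{\it Theorem \ref{thm:lower}.} Take $k=\lceil n^{3/(2v+5)}\rceil$ and $p=k^{-1-v}/10$. Then $\delta\asymp n^{-(1+v)/(5+2v)}$ and $\|\Xi\|_F^2\le1/50$. Let $\zeta$ be Gaussian. The Kullback--Leibler divergence of the law of the returns in model $0$ from that in model $1$ is at most $\|\Xi\|_F^2/2$. So their total variation distance is at most $0.1$.

Now add independent i.i.d.\ $N(0,1)$ noise in both models, which cannot increase this distance. Also let $X_0$ be an independent normal variable. If its variance is large enough, including $Y_0$ among the data raises the distance by at most $0.1$.

For a Gaussian sequence, the strong mixing coefficient is at most the largest correlation between linear combinations of the past and of the future \citep{kr60}. In model $0$, a linear combination of noise variables has variance at least the sum of its squared coefficients. By Young's convolution inequality, the largest correlation at lag $j$ is then at most $\sum_{i\ge j}p\varrho^i=pk\varrho^j\le j^{-v}$. So both models belong to $\mathcal P_n(v,A)$. Their targets differ by $\delta$, and the two-point argument above completes the proof. \qed

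\subsection{Proof of Theorem \ref{thm:clt}}

The ratio $\mu/\sigma$ is bounded, so Girsanov's theorem removes the drift by an equivalent change of measure with $\X$-measurable density. This change preserves the law of the noise, its independence of $\X$, stable convergence, and convergence in probability. We may therefore take $\mu=0$.

We use the notation of Section \ref{sec:pfupper}, case (ii). By (\ref{eq:pert}), (\ref{eq:Dprime}) and Proposition \ref{prop:inter}(iii), $Q(d)=Q(d^\circ)+o_p(n^{-1/4})$. Replacing $u_k$ by $\tilde e_k$ in (\ref{eq:Qideal}) changes it by a centered variable with variance at most $C\{m/(nH)+W/H^3\}=o(n^{-1/2})$. Also, $\sum_kx_k^2=\XX+o_p(n^{-1/4})$. Hence
\[
n^{1/4}\big(Q(d)-\XX\big)=\mathcal M_n+\mathcal N_n+o_p(1),
\]
where
\[
\mathcal M_n=2n^{1/4}\sum_kx_k\sum_{h\ge1}w_hx_{k-h},\qquad
\mathcal N_n=2n^{1/4}\sum_l\tilde e_l\Big(\sum_{h\in\mathbb Z}w_h'x_{l+h}-\sum_{h\ge1}w_h''\tilde e_{l-h}\Big).
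\]
Under Assumption \ref{ass:clt}, the conditional laws used in Lemma \ref{lem:couple} depend on the past noise only. So the $\tilde e_k$ are i.i.d.\ and independent of $\X$. They are bounded by $\tau/2$, and their variance satisfies $mV\to\omega^2$.

Consider the sums, over any fixed range of $k$ within $\{1,\dots,N\}$, of
\begin{equation}\label{eq:lags}
x_kx_{k+h},\quad \tilde e_k\tilde e_{k+h}\quad(h\ne0),\qquad x_k\tilde e_{k+h},\qquad \tilde e_k^2-V,\qquad x_k^2-\int_{r_{k-1}}^{r_k}\sigma_t^2dt .
\end{equation}
Each is a sum of orthogonal terms and has $L^2$ norm at most $\Ln n^{-1/4}$. Below, at most $\Ln$ such sums occur at a time, with coefficients bounded by $\Ln$, so they are negligible. We also have
\[
\sum_{h\ge1}w_h^2\sim\frac{13}{35}H,\qquad\sum_{h\in\mathbb Z}(w_h')^2\sim\frac{12}{5H},\qquad\sum_{h\ge1}(w_h'')^2\sim\frac{12}{H^3},
\]
since $\int_0^1K^2=13/35$, $\int_0^1(K')^2=6/5$ and $\int_0^1(K'')^2=12$.

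{\it The price term.} Write $\mathcal M_n=\int_0^1\Gamma_n\sigma\,dB$. Here $\Gamma_n=2n^{1/4}\sum_{h\ge1}w_hx_{k-h}$ on $(r_{k-1},r_k]$ for $k\le N$, and $\Gamma_n=0$ after $r_N$. We have $E\Gamma_n(t)^2\le C$ and $\|\int_0^t\Gamma_n\,ds\|_2\le Cn^{-1/4}$. Expanding the square and using (\ref{eq:lags}), we get $\int_0^t\Gamma_n^2\,ds\to\frac{52}{35}c\int_0^t\sigma^2ds$ in probability. Approximating the continuous process $\sigma$ uniformly by step functions gives, for each $t$,
\[
\int_0^t\Gamma_n\sigma\,ds\to0,\qquad\int_0^t\Gamma_n^2\sigma^2ds\to\frac{52}{35}c\int_0^t\sigma^4ds
\]
in probability. A sequence of square integrable Brownian integrals converges stably to a mixed normal law if its brackets with $B$ tend to zero and its quadratic variations converge to a continuous adapted process \citep[Theorem IX.7.3]{js03}. So $\mathcal M_n$ converges stably to a mixed normal variable with conditional variance $\frac{52}{35}c\int_0^1\sigma^4dt$.

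{\it The noise term.} Given $\X$, $\mathcal N_n$ is a sum of martingale differences in $l$. On the $\X$-measurable event $\Omega_n$, these are bounded by $\Ln n^{-1/4}$. By (\ref{eq:lags}), the sum of their conditional variances is
\[
4n^{1/2}V\Big(\XX\sum_{h\in\mathbb Z}(w_h')^2+NV\sum_{h\ge1}(w_h'')^2\Big)+o_p(1)
\ \to\ \nu_2^2:=\frac{48}{5}c^{-1}\omega^2\XX+48c^{-3}\omega^4 .
\]
Apply the martingale central limit theorem \citep[Corollary 3.1]{hh80} conditionally on $\X$, along subsequences. This gives $E(e^{ia\mathcal N_n}\mid\X)\to e^{-a^2\nu_2^2/2}$ in probability for each real $a$. Since $\mathcal M_n$ is $\X$-measurable, its stable convergence now implies
\[
E\big(Ue^{ia(\mathcal M_n+\mathcal N_n)}\big)\to E\big(Ue^{-a^2\nu^2/2}\big)
\]
for every bounded $\X$-measurable $U$. This is the asserted limit.

{\it Estimating the variance.} By (\ref{eq:pert}), $\sum_k(d_k-d_k^\circ-\delta_k)^2=o_p(1)$. Also, $\sum_k(d_k^\circ+\delta_k-\tilde e_k+\tilde e_{k-1})^2=O_p(1)$, and $m/N\to0$. By (\ref{eq:lags}),
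\[
\frac m{2N}\sum_k(\tilde e_k-\tilde e_{k-1})^2=mV+o_p(1).
\]
The triangle inequality in $\ell^2$ gives $\hat\omega^2\to\omega^2$ in probability. This argument uses only Assumptions \ref{ass:X}--\ref{ass:noise}, a fixed law of the noise and an admissible $\kappa$. With the splitting of case (i), it applies for every $v>0$.

The proof of Theorem \ref{thm:upper}(ii) applies unchanged to any run of cells. So each $Q_a$ is within $Cn^{-1/4}$, in $L^1$, of the integrated volatility over its run. As $\sigma$ is continuous, $\hat q\to\int_0^1\sigma^4dt$ in probability. Hence $\hat\nu^2\to\nu^2$. \qed

\subsection{Proof of Theorem \ref{thm:adapt}}

{\it The choice of $\kappa$.} Let $J=J_-$ and $L=L_J$. For $\kappa=\kappa^*$, we have just seen that $\hat\omega^2\to\omega^2<\infty$. So $\kappa^*$ is accepted with probability tending to one. It remains to show that each of the finitely many $\kappa<\kappa^*$ is rejected.

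For such a $\kappa$, Condition \ref{cond:S} fails at level $J$. Hence $E\min\{(e_J-\theta)^2/\tau^2,1\}\ge L^{-5}$ for every $\theta$. Let $\phi(x)=1-e^{-x^2}$, so that $\frac12\min(x^2,1)\le\phi(x)\le\min(x^2,1)$. Put
\[
F_k=\phi\big(\{T_{I(k)}(\epsilon)-T_{I(k-1)}(\epsilon)\}/\tau\big),\qquad 2\le k\le N .
\]
If the two statistics were independent, we would have $EF_k\ge L^{-5}/2$. The function $e^{-(x-y)^2}$ is a mixture over $a$ of $\cos ax\cos ay+\sin ax\sin ay$. The covariance inequality therefore gives $EF_k\ge L^{-5}/2-8Ag_J^{-v}$. It also gives $\Var(\ave_kF_k)\le C(N^{-1}+m^{-v})$. So $\ave_kF_k\ge L^{-5}/4$ with probability tending to one.

By Lemma \ref{lem:M}(i), $|d_k|/\tau\ge F_k^{1/2}-o_k/\tau$, where $o_k$ is the oscillation of $X$ on $[r_{k-2},r_k]$. Moreover, $Eo_k^2/\tau^2\le CL^{-6}$. The triangle inequality in $\ell^2$ now shows that $\ave_kd_k^2\ge\tau^2L^{-5}/8$ with probability tending to one. Since $m\tau^2\ge\kappa^2L^6$, it follows that $\hat\omega^2\ge\kappa^2L/20$, and $\kappa$ is rejected. Thus $P(\hat\kappa=\kappa^*)\to1$.

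{\it The choice of $J$.} Take $\kappa=\kappa^*$, and put $J_v=J(n^{1/(2v_0+1)})$. For $J_v\le J\le J_+$, Theorem \ref{thm:upper}(i) bounds the risk of $\XXhat^{(J)}$ by $\Ln(\ell_J/n)^{1/2}$. There are at most $\log n$ such levels. By Markov's inequality, with probability tending to one,
\[
\big|\XXhat^{(J)}-\XX\big|\le\beta_J\qquad\mbox{for all } J_v\le J\le J_+ .
\]
On this event $\hat J\le J_v$, and hence $|\XXhat^{(\hat J)}-\XX|\le3\beta_{J_v}$. This is the claim for $v\le1/2$. For $v>1/2$ we have $J_v=J_-$, so $P(\hat J=J_-)\to1$, and Theorems \ref{thm:upper}(ii) and \ref{thm:clt} apply. \qed

\end{document}
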